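\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Rectifiability of Optimal Transportation Plans for Degenerate Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McCann, Pass and Warren showed that the support of an optimal plan between $n$-dimensional manifolds lies in a Lipschitz $n$-manifold near each point where the mixed Hessian of the cost is invertible. On closed manifolds this hypothesis always fails somewhere. We prove that, for a generic $C^k$ cost and all marginals, their conclusion holds outside a closed set of Hausdorff dimension at most $n-1$ if $k=2$, and at most $n-\frac23$ if $3\le k\le\infty$. Both bounds are sharp for $n\ge2$, and rectifiability generically fails for $k\le1$. We also cover the entire support by countably many Lipschitz $n$-manifolds under an explicit finite type condition.
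\end{abstract}

\section{Introduction}

Let $M^+$ and $M^-$ be smooth $n$-dimensional manifolds without boundary, carrying compactly supported Borel probability measures $\mu^+$ and $\mu^-$, and let $c:M^+\times M^-\to\R$ be continuous. Kantorovich's problem asks for the least value of
\[
\int_{M^+\times M^-}c(x,y)\,d\gamma(x,y)
\]
over measures $\gamma$ with marginals $\mu^\pm$. We call $\gamma$ an \emph{optimal plan} if it is a minimizer for some such pair of marginals, and we study its support $\spt\gamma$.

When $c$ is $C^2$ we write, in local coordinates $z=(x,y)$,
\[
A=-D^2_{xy}c,\qquad \sigma=\det A,\qquad \Sigma=\{\sigma=0\}.
\]
The set $\Sigma$ does not depend on the coordinates, and $c$ is called \emph{non-degenerate} at the points outside it. A Lipschitz submanifold will mean a set which is locally a Lipschitz graph in smooth coordinates. A set is \emph{rectifiable} if countably many $n$-dimensional Lipschitz submanifolds cover it up to an $\HH^n$-null set.

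\begin{definition}
The singular set $\sing\gamma$ consists of the points of $\spt\gamma$ having no neighbourhood $N$ for which $N\cap\spt\gamma$ lies in an $n$-dimensional Lipschitz submanifold.
\end{definition}

The theorem of McCann, Pass and Warren \cite{mpw} says that $\sing\gamma\subseteq\Sigma\cap\spt\gamma$. However, $\Sigma$ is never empty when $M^-$ is compact: the function $y\mapsto\partial_{x_1}c(x,y)$ has a critical point, and there the first row of $A$ vanishes. Typically $\Sigma$ has dimension $2n-1$, so the question remains whether the support is rectifiable.

We give $C^k(M^+\times M^-)$ the topology of $C^k$ convergence on compact sets, and call a property \emph{generic} if it holds on a countable intersection of open dense sets. Put
\[
d_2=n-1,\qquad d_k=n-\tfrac23\quad(3\le k\le\infty).
\]
The following theorem is our main result.

\begin{theorem}\label{main}
Let $k\in\{0,1,2,\dots,\infty\}$.
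\begin{enumerate}
\item[(i)] If $k\ge2$, then for generic $c\in C^k$ every optimal plan satisfies
\[
\dim_H\sing\gamma\le\dim_H(\Sigma\cap\spt\gamma)\le d_k.
\]
In particular, $\spt\gamma$ is rectifiable. If $k\ge n+2$, then generically the whole of $\spt\gamma$ is covered by countably many $n$-dimensional Lipschitz submanifolds.
\item[(ii)] If $k\ge2$, $n\ge2$ and $M^-$ is compact, then each cost in an open dense subset of $C^k$ has an optimal plan with $\dim_H\sing\gamma\ge d_k$.
\item[(iii)] If $k\le1$, then for generic $c\in C^k$ every optimal plan with absolutely continuous marginals gives zero mass to every rectifiable set.
\end{enumerate}
\end{theorem}

The generic sets do not depend on the marginals. Part (i) rests on two theorems whose hypotheses can be checked for a given cost. To state them, set
\[
K^+_z=\{(\xi,0):\xi^TA(z)=0\},\quad K^-_z=\{(0,\eta):A(z)\eta=0\},\quad K_z=K_z^+\oplus K_z^-.
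\]

\begin{definition}\label{type}
Let $c\in C^k$, $2\le k<\infty$. We say $c$ has type at most $k$ at $z$ if the following holds. Whenever $X=(\xi(x,y),0)$ and $Y=(0,\eta(x,y))$ are smooth vector fields, both non-zero at $z$, there is a word $W$ in $X$ and $Y$, of length between $0$ and $k-2$, such that $W(\xi^TA)(z)\ne0$ or $W(A\eta)(z)\neq0$.

If $c\in C^3$, a point $z\in\Sigma$ is a fold if $d\sigma$ vanishes identically on neither $K_z^+$ nor $K_z^-$.
\end{definition}

Both notions are independent of the coordinates on $M^\pm$. Type at most $2$ is exactly non-degeneracy.

\begin{theorem}\label{finite}
Let $c\in C^k$, $2\le k<\infty$, and let $\gamma$ be an optimal plan. The points of $\spt\gamma$ where $c$ has type at most $k$ are covered by countably many $n$-dimensional Lipschitz submanifolds. All of $\spt\gamma$ is so covered if $c$ is real analytic and none of the maps $y\mapsto D_xc(x,y)$ is constant on an arc; in particular, if $c$ is analytic and twisted.
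\end{theorem}

\begin{theorem}\label{fold}
Each fold of a smooth cost has a neighbourhood $N$ and a constant $C$ such that every optimal plan satisfies
\[
\dim_H(N\cap\Sigma\cap\spt\gamma)\le n-\tfrac23,\qquad \HH^n(N\cap\spt\gamma)\le C.
\]
\end{theorem}

One might hope that the finiteness of $\HH^n(\spt\gamma)$ extends to generic smooth costs. We show in Proposition \ref{infinite} that this is false already for $n=2$.

The proof in \cite{mpw} adapts a rotation of coordinates due to Minty \cite{minty}; see also Alberti and Ambrosio \cite{aa}. At degenerate points where $d\sigma\ne0$, \cite{mpw} records the bound $2n-1$ for the dimension of the support. The closest later result is that of Pass \cite{pass}: near a point where $A$ has rank $r$, the support lies in a Lipschitz submanifold of dimension $2n-r$; see also \cite[Theorem 2.5]{glimpse}. On $\Sigma$ this bound is at least $n+1$.

Generic costs on closed manifolds were studied by McCann and Rifford \cite{mr}, mainly with a view to uniqueness; they show that $\Sigma$ is generically Lebesgue negligible. Moameni \cite{moameni}, and Brizzi and Friesecke \cite{bf} in the multi-marginal problem, describe sets on which optimal plans concentrate when the marginals are sufficiently regular. Our concern is the closed support, for arbitrary marginals. For the Euclidean distance, which is degenerate wherever it is smooth, Ng \cite{ng} has shown that the support is $(n+1)$-rectifiable.

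Several of our tools come from other subjects. Definition \ref{type} is modelled on Seeger's finite type conditions \cite{seeger} and on the two-sided folds of the theory of oscillatory integrals, where dyadic decomposition in the size of $\sigma$ is also standard \cite{gs}. The submanifolds of Section 2 are a variant of Boardman's strata \cite{boardman}. The geometry of $\Sigma$ is that of the singularities of closed two-forms studied by Martinet \cite{martinet}. The exponent $n-\frac23$ comes from exchanging partners among \emph{three} points of the support, whereas \cite{mpw} and \cite{pass} use two.

Sections 2 and 3 prove Theorems \ref{finite} and \ref{fold}, and Section 4 proves Theorem \ref{main}(i). Section 5 contains examples, including the constructions that prove (ii) and (iii).

\section{Rectifiability for Costs of Finite Type}

For points $z_i=(x_i,y_i)$, with indices taken modulo $l$, put
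\[
\delta(z_1,\dots,z_l)=\sum_{i=1}^l\big[c(x_i,y_{i+1})-c(x_i,y_i)\big].
\]
Adding a function of the form $u(x)+v(y)$ to $c$ does not change $\delta$.

\begin{definition}
A set is monotone if $\delta\ge0$ on all pairs of its points, and cyclically monotone if $\delta\geq0$ on all finite sequences of its points.
\end{definition}

For a continuous cost, a compactly supported probability measure is optimal if and only if its support is cyclically monotone \cite[Theorem 5.10]{villani}. The supports of optimal plans are therefore exactly the non-empty compact cyclically monotone sets. In a product of convex charts, with $\Delta$ denoting differences,
\begin{equation}\label{cross}
\delta(z,z+\Delta z)=\int_0^1\!\!\int_0^1\Delta x^TA(x+s\Delta x,y+t\Delta y)\,\Delta y\,ds\,dt.
\end{equation}
We write $h_z(\xi,\eta)=\xi^TA(z)\eta$. This quadratic form has kernel $K_z$, and it has $\rank A(z)$ eigenvalues of each sign.

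We work in one chart for the rest of this section. The first lemma is the argument of \cite{mpw,pass}, carried out inside a submanifold.

\begin{lemma}\label{minty}
Let $c\in C^2$, let $Z$ be a $C^1$ submanifold through $z$, and let $d\le 2n$ be an integer with $d\ge\rank A(z)+\dim(T_zZ\cap K_z)$. Then $z$ has a neighbourhood in $Z$ each of whose monotone subsets lies in a $d$-dimensional Lipschitz graph.
\end{lemma}

\begin{proof}
After linear changes in $x$ and $y$ we have $h_z=\xi'\cdot\eta'$, where primes denote the last $\rank A(z)$ components. Choose a subspace $P\subseteq\{\xi'+\eta'=0\}$ of codimension $d$ in $\R^{2n}$ with $P\cap T_zZ\cap K_z=0$. Let $\pi$ be the orthogonal projection with kernel $P$.

We claim that $|\Delta z|\le C|\pi\Delta z|$ for monotone pairs in $Z$ near $z$. Otherwise a limit of normalized differences gives a unit vector $(\xi,\eta)\in P\cap T_zZ$, and $0\le h_z(\xi,\eta)=-|\xi'|^2$ by \eqref{cross}. This vector lies in $K_z$, a contradiction. A monotone set is thus a Lipschitz graph over a subset of $P^\perp$, and Kirszbraun's theorem extends the graph.
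\end{proof}

To find suitable submanifolds, let $\mathcal A_j$ be the countable ring of integer polynomials in the entries of $A$ and their derivatives of order at most $j$. Set $\mathcal A_{-1}=\mathbf Z$. For $m\ge-1$ and $c\in C^{m+3}$, define
\[
T_m(z)=\bigcap\{\ker df(z): f\in\mathcal A_m,\ f(z)=0\}.
\]
These spaces decrease with $m$, and $T_m(z)$ depends only on the $(m+3)$-jet of $c$ at $z$. Each finite list $F$ of elements of $\mathcal A_m$ defines a $C^1$ submanifold
\[
Z_F=\{F=0\text{ and }dF\text{ is onto}\}.
\]
There are countably many of these, and each $z$ lies on one with $T_zZ_F=T_m(z)$. Applying Lemma \ref{minty} and the Lindel\"of property on each $Z_F$ gives the following.

\begin{lemma}\label{strata}
The points of a monotone set at which $\rank A+\dim(T_m\cap K)\le d$ are covered by countably many $d$-dimensional Lipschitz graphs.
\end{lemma}

It remains to understand the vectors in $T_m\cap K$. Suppose $c$ is smooth and fix $z$. Let $I_j$ be the ideal of smooth germs at $z$ generated by the elements of $\mathcal A_j$ that vanish at $z$. Thus $I_{-1}=0$.

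\begin{lemma}\label{field}
Every $V_0\in\R^{2n}$ extends to a smooth vector field $V=(\xi,\eta)$ near $z$, analytic if $c$ is, with the following property. If $\theta$ is a one-form with coefficients in $\mathcal A_j$ and $\theta_z(V_0)=0$, then $\theta(V)\in I_j$. In particular:
\begin{enumerate}
\item[(a)] components of $V$ that vanish at $z$ vanish identically;
\item[(b)] if $V_0\in K_z$, the components of $\xi^TA$ and $A\eta$ lie in $I_0$;
\item[(c)] if $V_0\in T_m(z)$, then $VI_j\subseteq I_{j+1}$ for $0\le j\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be the set of forms $\theta$ in the statement. These sets increase with $j$. We may therefore choose $\theta_1,\dots,\theta_q$ so that, for each $j\ge-1$, an initial segment $\theta_1,\dots,\theta_{q_j}$ lies in $\mathcal F_j$ and gives at $z$ a basis of the span of $\{\theta_z:\theta\in\mathcal F_j\}$. The $\theta_i$ stay independent near $z$, so $V_0$ extends to a field $V$ which they all annihilate.

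Let $\theta\in\mathcal F_j$ and $\beta=\theta_1\wedge\dots\wedge\theta_{q_j}$. The coefficients of $\theta\wedge\beta$ lie in $\mathcal A_j$ and vanish at $z$. Hence its contraction with $V$, which is $\theta(V)\beta$, has coefficients in $I_j$. As $\beta_z\ne0$, we get $\theta(V)\in I_j$.

For (a) take $\theta=dx_i$ or $dy_i$. For (b) take $\sum_iA_{il}dx_i$ and $\sum_lA_{il}dy_l$. For (c) take $\theta=df$, with $f$ a generator of $I_j$, and use the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
If $T_m(z)$ meets one of $K_z^\pm$ trivially, then $T_m(z)\cap K_z$ projects injectively to the other. Its dimension is then at most $n-\rank A(z)$, and Lemma \ref{strata} applies with $d=n$.

Suppose that $c$ has type at most $k$ at $z$, but that $T_{k-3}(z)$ contains non-zero vectors of both $K^+_z$ and $K^-_z$. Both properties depend only on the $k$-jet, so we may replace $c$ by its Taylor polynomial. Lemma \ref{field} extends the two vectors to fields $X=(\xi,0)$ and $Y=(0,\eta)$. Every word of length at most $k-2$ sends the components of $\xi^TA$ and $A\eta$ into $I_{k-2}$, whose elements vanish at $z$. This contradicts Definition \ref{type}.

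Now let $c$ be analytic. If $T_m(z)\cap K_z^-\ne0$ for all $m$, these nested spaces share a non-zero vector. It extends to an analytic field $Y=(0,\eta)$ with $Y^j(A\eta)(z)=0$ for all $j$. So $A\eta$ vanishes on the integral curve of $Y$ through $z$, and $D_xc$ is constant along this arc. Under our hypothesis, then, each $z$ has an $m$ with $T_m(z)\cap K^-_z=0$.
\end{proof}

\begin{remark}
Only pairs of points have been compared so far, so Theorem \ref{finite} holds for every monotone set.
\end{remark}

\section{Optimal Plans Near a Fold}

Let $c$ be smooth and let $z_0$ be a fold. Since $d\sigma=\operatorname{tr}(\adj A\;dA)\neq0$, near $z_0$ the set $\Sigma$ is a hypersurface consisting of folds, on which $\rank A=n-1$. If $(\xi,0)$ and $(0,\eta)$ span $K^\pm$, then $\adj A=\lambda\eta\xi^T$ with $\lambda\ne0$, and
\begin{equation}\label{dsigma}
d\sigma=\lambda\,\xi^T(dA)\eta.
\end{equation}
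Both lines $K^\pm$ are transverse to $\Sigma$. So $K\cap T\Sigma$ is a line, spanned by a vector whose $x$ and $y$ parts are both non-zero.

Straighten this line field on $\Sigma$ and leave $\Sigma$ in the direction $K^-$. This gives coordinates $(t,s,\zeta)\in\R\times\R\times\R^{2n-2}$ in which
\[
\Sigma=\{s=0\},\qquad K=\operatorname{span}(\partial_t,\partial_s)\ \text{ on }\Sigma.
\]
After a linear change, $\zeta=(w,\bar w)\in\R^{n-1}\times\R^{n-1}$ and $h_{z_0}=|dw|^2-|d\bar w|^2$. We measure distances in these coordinates, in a small closed ball $N$ about $z_0$.

\begin{lemma}\label{taylor}
Let $\epsilon\ge0$. Let $z_1,z_2,z_3\in N\cap\{|s|\le\epsilon\}$ have diameter $R$, and let their $\zeta$ coordinates have diameter $\rho$. Then
\begin{align}
\delta(z_1,z_2)&\le\tfrac32|w_1-w_2|^2-\tfrac12|\bar w_1-\bar w_2|^2+C(\epsilon R^2+R^4),\label{two}\\
\delta(z_1,z_2,z_3)&=\kappa\,(t_1-t_2)(t_2-t_3)(t_3-t_1)+O(\rho^2+\epsilon R^2+R^4),\label{three}
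\end{align}
where $\kappa$ depends only on $z_1$ and $1/C\le|\kappa|\le C$.
\end{lemma}

\begin{proof}
Write $z^*$ for the point obtained from $z$ by setting $s=0$. The function $a\mapsto\delta(z+a/2,z-a/2)$ is even, so by \eqref{cross} it equals $h_z(a)+O(|a|^4)$. We have $h_z=h_{z^*}+O(\epsilon)$. The form $h_{z^*}$ involves only $d\zeta$, and it differs from $h_{z_0}$ by at most $\frac12|d\zeta|^2$ if $N$ is small. This gives \eqref{two}.

For \eqref{three}, expand to third order in $a_i=z_i-z_1$, with remainder $O(R^4)$. There are no terms of order less than two, and evaluating the coefficients at $z_1^*$ instead of $z_1$ costs $O(\epsilon R^2)$. Regard $a_i$ as a tangent vector $(\xi_i,\eta_i)$. The quadratic term is $\sum\xi_i^TA(z_1^*)(\eta_i-\eta_{i+1})$. It is unchanged when vectors of $K$ are added to the $a_i$, so it is $O(\rho^2)$. In the cubic term, discarding all but the $t$ components of the $a_i$ costs $O(R^2(\epsilon+\rho))$, and $R^2\rho\le R^4+\rho^2$.

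What is left is the cubic term of $\delta$ on the $t$-line $(x(t),y(t))$ through $z_1^*$. Put $q(t,t')=c(x(t),y(t'))$, so that
\[
q_{tt'}=-\dot x(t)^TA(x(t),y(t'))\dot y(t').
\]
This vanishes for $t=t'$. There its $t$-derivative is $-\dot x^T(\partial_{(\dot x,0)}A)\dot y$, which is non-zero by \eqref{dsigma}. Up to functions of one variable, the cubic Taylor polynomial of $q$ at $(t_1,t_1)$ is therefore $\frac\kappa3(t-t')^3$ with $\kappa\ne0$. Finally, $\sum(t_i-t_{i+1})^3=3\prod(t_i-t_{i+1})$.
\end{proof}

The leading term of \eqref{three} changes sign when the cycle is reversed. This will prevent a cyclically monotone set from containing three well separated points with almost the same $w$. The next lemma turns such information into a covering.

\begin{lemma}\label{split}
Given $\beta>1$ and $C_0\ge1$, there are $R_0,C>0$ with the following property. Let $0<\epsilon<1/4$ and let $F$ be compact with diameter at most $R_0$. Suppose that any three points of $F$, of diameter $R$ say, include two within distance $C_0(\epsilon+R^\beta)$. Then $F$ is the union of at most $C|\log\epsilon|^C$ sets of diameter at most $4C_0\epsilon$.
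\end{lemma}

\begin{proof}
Take a compact subset of diameter $R$ and two of its points at distance $R$. Either $R\le C_0(\epsilon+R^\beta)$, or every point of the subset is within $C_0(\epsilon+R^\beta)$ of one of these two. In both cases it is a union of two compact sets of diameter at most $4C_0\max(\epsilon,R^\beta)$. Repeat this on the sets of diameter greater than $4C_0\epsilon$. For small $R_0$, after $j$ rounds there are at most $2^j$ sets, of diameter at most $\max(4C_0\epsilon,2^{-\beta^j})$. Stop when $2^{-\beta^j}\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fold}]
Let $S=N\cap\spt\gamma$. Cover $S\cap\{|s|\le\epsilon\}$ by $C\epsilon^{-3(n-1)/2}$ compact subsets, on each of which $|\Delta w|\le\epsilon^{3/2}$. Consider three points of one subset, with diameter $R\ge\epsilon$. By \eqref{two},
\begin{equation}\label{rho}
\rho^2\le C(\epsilon^3+\epsilon R^2+R^4)\le C(\epsilon R^2+R^4).
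\end{equation}
So their $s$ and $\zeta$ coordinates differ by at most $C(\epsilon+R^2)$. Applying \eqref{three} to both orientations gives
\[
|t_1-t_2|\,|t_2-t_3|\,|t_3-t_1|\le CR^2(\epsilon+R^2).
\]
Unless $R\le C(\epsilon+R^2)$, two of the factors on the left are at least $R/4$, and then the third is at most $C(\epsilon+R^2)$. In all cases two of the points are within $C(\epsilon+R^2)$ of each other. This is also true if $R<\epsilon$.

Shrink $N$ so that Lemma \ref{split} applies. Then $S\cap\{|s|\le\epsilon\}$ is a union of at most
\[
P(\epsilon)=C\epsilon^{-3(n-1)/2}|\log\epsilon|^C
\]
pieces of diameter at most $C\epsilon$. By \eqref{two}, $|\Delta\zeta|\le C\epsilon^{3/2}$ on each piece.

The part of a piece lying in $\Sigma$ is covered by $C\epsilon^{-1/2}$ balls of radius $r=\epsilon^{3/2}$. Hence $S\cap\Sigma$ is covered by $Cr^{-(n-2/3)}|\log r|^C$ such balls. This proves the first assertion.

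For the second, fix a piece, a point $z$ in it, and the corresponding $z^*\in\Sigma$. Return to the variables $x=(x_1,x')$ and $y=(y_1,y')$. Make affine changes in each, uniformly bounded along with their inverses, so that $z^*=0$ and $A(0)=\diag(0,I)$. Since $\ker d\zeta=K$ at $z^*$, the piece satisfies $|x_1|+|y_1|\le C\epsilon$ and $|x'|+|y'|\le C\epsilon^{3/2}$.

Divide $x_1,y_1$ by $\epsilon$, divide $x',y'$ by $\epsilon^{3/2}$, and divide $c$ by $\epsilon^3$. The piece now lies in a bounded region. There, because $A_{11}=\sigma+O(\epsilon^2)$, the matrix $A$ becomes
\[
\diag(\sigma/\epsilon,I)+O(\epsilon^{1/2}).
\]
Cut the region into boundedly many cubes of small fixed side $\theta$. On a cube meeting $\{\epsilon/2\le|s|\le\epsilon\}$, this matrix is $\diag(a,I)+O(\theta+\epsilon^{1/2})$ for a constant $a$ with $1/C\le|a|\le C$. Take $ay_1$ as a new coordinate. For small $\theta$ and $\epsilon$, monotonicity and \eqref{cross} give $\Delta x\cdot\Delta y\ge-\frac12|\Delta x||\Delta y|$, and hence $|\Delta z|^2\le2|\Delta x+\Delta y|^2$.

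So the rescaled part of the piece in $\{|s|\ge\epsilon/2\}$ is rectifiable, with measure at most $C$. The inverse of the rescaling is $\epsilon^{3/2}$ times a linear map stretching two directions by $\epsilon^{-1/2}$. By the area formula it multiplies this measure by at most $\epsilon^{3n/2-1}$. Therefore
\[
\HH^n\big(S\cap\{\epsilon/2\le|s|\le\epsilon\}\big)\le CP(\epsilon)\epsilon^{3n/2-1}\le C\epsilon^{1/2}|\log\epsilon|^C.
\]
Sum over dyadic $\epsilon$ and recall that $\HH^n(S\cap\Sigma)=0$.
\end{proof}

In the $C^2$ topology a fold can be made sharper, and this lowers the exponent. Let $\sigma_x,\sigma_y$ denote the partial gradients of $\sigma$.

\begin{lemma}\label{sharpen}
Let $c$ be smooth, $Q$ a compact subset of a chart, and $0<\alpha\le\frac12$. Put
\[
g=\sigma_y^T(\adj A)\sigma_x,\qquad\psi=g\,\sigma|\sigma|^{1+\alpha},\qquad c_\tau=c-\tau\psi\in C^2.
\]
For small $\tau>0$, the degenerate set of $c_\tau$ in $Q$ is $Q\cap\Sigma$, and $c_\tau$ has the same mixed Hessian as $c$ there. Any $c_\tau$-cyclically monotone set of folds of $c$ has Hausdorff dimension at most $(n-1)(1+\alpha/2)$.
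\end{lemma}

\begin{proof}
With $\tau'=(2+\alpha)(1+\alpha)\tau$ we have
\[
-D^2_{xy}c_\tau=A+\tau'g\sgn(\sigma)|\sigma|^\alpha\sigma_x\sigma_y^T+O(\tau|\sigma|).
\]
The determinant is $\sigma(1+O(\tau))+\tau'g^2\sgn(\sigma)|\sigma|^\alpha$, which proves the first assertion.

Fix $\tau$ and work near a fold, where $g\ne0$ because $\adj A=\lambda\eta\xi^T$. We may assume the set is compact. Take three of its points with $|\Delta w|\le\epsilon^{1+\alpha/2}$, define $R$ and $\rho$ as before, and put $\ell_i=\sigma_y(z_1)\cdot y_i$. Then $\sigma(x_i,y_j)=\ell_j-\ell_i+O(R^2)$, so
\[
\psi(x_i,y_j)=g(z_1)(\ell_j-\ell_i)|\ell_j-\ell_i|^{1+\alpha}+O(R^3).
\]
In a two-cycle these leading terms cancel. As $s=0$, \eqref{two} gives $\rho^2\le C(\epsilon^{2+\alpha}+R^3)$.

Let $a\le b$ be the gaps between consecutive values of the $\ell_i$. In a three-cycle the leading terms add up to
\[
\pm g(z_1)\big[(a+b)^{2+\alpha}-a^{2+\alpha}-b^{2+\alpha}\big],
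\]
with the sign depending on the orientation. The bracket is at least $ab^{1+\alpha}$. By \eqref{three}, $c$ itself contributes $O(\rho^2+R^3)$. Hence $ab^{1+\alpha}\le C(\epsilon^{2+\alpha}+R^3)$.

The fold condition makes $(\sigma_y(z_1)\cdot y,\zeta)$ uniformly bi-Lipschitz coordinates on $\Sigma$. So either $R\le C(\epsilon+R^{3/2})$, or else $R\ge\epsilon$, $b\ge R/C$ and $a\le C(\epsilon+R^{2-\alpha})$. In both cases two of the points are within $C(\epsilon+R^{3/2})$. By Lemma \ref{split}, the set is locally covered by $C\epsilon^{-(n-1)(1+\alpha/2)}|\log\epsilon|^C$ sets of diameter $C\epsilon$.
\end{proof}

\section{Generic Costs}

We now show that generically the degenerate points other than folds contribute dimension at most $n-1$. Identify jets at the origin of $\R^{2n}$ with polynomials. Call a set of jets \emph{thin} if it lies in a closed semi-algebraic set of codimension greater than $2n$. We use the following facts about semi-algebraic sets \cite{bcr}: closures and projections do not increase dimension, and a family of sets of dimension at most $a$ over a base of dimension $b$ has dimension at most $a+b$.

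\begin{lemma}\label{thin}
The following sets are thin:
\begin{enumerate}
\item[(a)] the $(n+2)$-jets which do not have type at most $n+2$ at the origin;
\item[(b)] the $(2n+3)$-jets for which the origin is degenerate, is not a fold, and satisfies $T_{2n}\cap K\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find regular curves through the origin along which certain expressions are $O(t^p)$. These conditions survive reparametrization, and truncation of the curve at degree $p$. Taking one coordinate as the parameter, such a curve in $\R^l$ is described by $(l-1)p$ numbers. The conditions are semi-algebraic in the curve and the jet. They are also invariant under changes of coordinates in each factor, which act linearly on jets. So we may count the conditions for a fixed curve after straightening it, and then subtract the number of parameters.

(a) Let $p=n+1$. The integral curves $(x(t),0)$ and $(0,y(t))$ of fields violating Definition \ref{type} satisfy
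\begin{equation}\label{curves}
\dot x^TA(x(t),0)=O(t^p),\qquad A(0,y(t))\dot y=O(t^p).
\end{equation}
When $x(t)=y(t)=te_1$, this says that the coefficients of $x_1^ay_i$ and $x_iy_1^a$ in $c$ vanish for $1\le a\le p$ and $1\le i\le n$. These are $2np-1$ conditions, and there are $2(n-1)p$ parameters. The codimension is at least $2p-1>2n$.

(b) Let $p=2n+1$, so that the jets have order $p+2$. Extend a non-zero $V_0=(\xi_0,\eta_0)\in T_{2n}\cap K$ by Lemma \ref{field}, and let $(x(t),y(t))$ be the integral curve. By part (c) of that lemma, every element of $I_1$ is $O(t^p)$ along the curve.

If $\xi_0$ or $\eta_0$ is zero, the curve lies in one factor and satisfies one of the equations \eqref{curves}. This gives $np$ conditions against $(n-1)p$ parameters, so the codimension is at least $p$.

Suppose both are non-zero, and let $r=\rank A(0)$. As $V_0\in T_0$ we have $d\sigma(V_0)=0$. As the origin is not a fold, $d\sigma$ kills one of $(\xi_0,0)$ and $(0,\eta_0)$, and hence both. Thus Lemma \ref{field} applies to the form $\sigma_y\cdot dy$. Along the curve, then,
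\[
\dot x^TA,\qquad A\dot y,\qquad\sigma_y\cdot\dot y,\qquad\text{and all minors of $A$ of size greater than $r$}
\]
are $O(t^p)$. Straighten the curve to $x(t)=y(t)=te_1$.

The entries of $A$ and the function $\partial_{y_1}A_{11}$, restricted to the curve and taken modulo $t^p$, can be prescribed independently by the choice of jet. Indeed, for $0\le a<p$ and $i,j\ge2$, the monomials $x_1^ax_iy_j$, $x_1^{a+1}y_j$ and $x_iy_1^{a+1}$ affect only $A_{ij}$, $A_{1j}$ and $A_{i1}$ respectively. The monomials $x_1^{a+1}y_1^2$ prescribe $\partial_{y_1}A_{11}$, and the monomials $x_1^{a+1}y_1$ then prescribe $A_{11}$.

The vanishing of the first row and column of $A$ gives $(2n-1)p$ conditions. Let $B$ be the complementary block, so that $\rank B(0)=r$. If $r=n-1$, then
\[
\sigma_y\cdot\dot y=\det B\;\partial_{y_1}A_{11}+O(t^p),
\]
so $\partial_{y_1}A_{11}=O(t^p)$. If $r\le n-2$, border a non-zero $r\times r$ minor of $B(0)$ within $B$. The vanishing of the bordered minor determines one entry of $B$ from the others, modulo $t^p$. Either way there are $p$ further conditions. The curve has $(2n-1)p$ parameters, so the codimension is again at least $p>2n$.
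\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Cover $M^+\times M^-$ by countably many compact boxes $Q$ inside product charts. It suffices to treat one box. Perturbations defined in the chart are cut off outside a neighbourhood of $Q$.

Let $c$ be smooth, and let $\mathcal B$ be a closed semi-algebraic set of $l$-jets of codimension greater than $2n$. The polynomials $P$ of degree at most $l$ for which $c+P$ has a jet in $\mathcal B$ at some point of $Q$ form a smooth image of $Q\times\mathcal B$. They therefore have measure zero. So the smooth costs whose jets on $Q$ avoid the two closed sets provided by Lemma \ref{thin} are dense in $C^k$. Call these costs \emph{good}.

If $k\ge n+2$, avoiding the closed set from Lemma \ref{thin}(a) on $Q$ is an open condition in $C^k$. The last assertion of (i) then follows from Theorem \ref{finite}.

For $d>d_k$ and $\epsilon>0$, let $\mathcal U(d,\epsilon)$ be the set of $c\in C^k$ for which every compact cyclically monotone subset of $Q\cap\Sigma$ has Hausdorff content $\HH^d_\infty$ less than $\epsilon$. We show that this set is open and dense. Intersecting over rational $d$ and $\epsilon$ then proves the dimension bound, and rectifiability follows from \cite{mpw}.

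Suppose that $c_j\to c$ and that sets $S_j$ witness $c_j\notin\mathcal U(d,\epsilon)$. A subsequence of the $S_j$ converges in the Hausdorff metric to a compact set $S$. This set is $c$-cyclically monotone, and it consists of degenerate points of $c$ because $k\ge2$. Any open cover of $S$ eventually covers $S_j$, so $\HH^d_\infty(S)\ge\epsilon$. Thus $\mathcal U(d,\epsilon)$ is open.

Now let $c$ be good and let $S\subseteq Q\cap\Sigma$ be compact and cyclically monotone. The folds in $S$ have dimension at most $n-\frac23$ by Theorem \ref{fold}. At its other points $T_{2n}\cap K=0$ and $\rank A\le n-1$, so these have dimension at most $n-1$ by Lemma \ref{strata}. This proves density for $k\ge3$.

For $k=2$, choose $\alpha$ with $(n-1)(1+\alpha/2)<d$, and approximate a good cost $c$ by the costs $c_\tau$ of Lemma \ref{sharpen}. That lemma controls the folds of $c$. Each other point of $Q\cap\Sigma$ lies on one of the submanifolds $Z_F$ built from $c$, with $TZ_F\cap K=0$ at that point. The mixed Hessians of $c$ and $c_\tau$ agree there, so Lemma \ref{minty} applied to $c_\tau$ again gives the bound $n-1$. Hence $c_\tau\in\mathcal U(d,\epsilon)$.
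\end{proof}

\begin{remark}
If $M^\pm$ are compact, finitely many boxes suffice. The last assertion of Theorem \ref{main}(i) then holds on an open dense set of costs.
\end{remark}

\section{Discussion and Examples}

\begin{example}
Let $M^\pm\subset\R^{n+1}$ be smooth closed convex hypersurfaces with definite second fundamental forms, and let $c=\frac12|x-y|^2$, as in the work of Gangbo and McCann \cite{gm}. In orthonormal frames $\sigma=\pm\nu^+(x)\cdot\nu^-(y)$, where $\nu^\pm$ are the unit normals. On $\Sigma$, the lines $K^\pm$ are spanned by $(\nu^-,0)$ and $(0,\nu^+)$. The derivatives of $\sigma$ along these vectors are normal curvatures up to sign, so every degenerate point is a fold.

By Theorem \ref{fold}, \cite{mpw} and compactness, the supports of all optimal plans are rectifiable and have uniformly bounded $\HH^n$ measure. They meet $\Sigma$ in dimension at most $n-\frac23$. For round spheres, the bound along $\Sigma$ given in \cite[Example 2.7]{glimpse} is $n+1$.
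\end{example}

\begin{example}
The condition $d\sigma\ne0$ on $\Sigma$ does not by itself give rectifiability. On $\R^2\times\R^2$ let $\phi=x_2-y_2+x_1y_1$ and $c=\phi^2/2$. Then $\sigma=-\phi$, and every compactly supported probability measure on the three-dimensional manifold $\{\phi=0\}$ is optimal.
\end{example}

We turn to the sharpness of Theorem \ref{main}. From now on $E$ denotes a continuous function of the form $c-u(x)-v(y)$ on a product neighbourhood in a chart.

\begin{lemma}\label{glue}
Let $S_\alpha\subseteq U_\alpha^+\times U_\alpha^-$ be a family of cyclically monotone sets, and suppose
\begin{equation}\label{gap}
\sup_{U^+_\alpha\times U^-_\alpha}E<\inf_{U^+_\alpha\times U^-_\beta}E\qquad\text{whenever }\alpha\ne\beta.
\end{equation}
Then $\bigcup S_\alpha$ is cyclically monotone.
\end{lemma}

\begin{proof}
Cut a cycle into maximal runs $z_i,\dots,z_j$ taken from a single $S_\alpha$. Replacing each exit term $E(x_j,y_{j+1})$ by $E(x_j,y_i)$ does not increase $\delta$. The result is the sum of the non-negative numbers $\delta(z_i,\dots,z_j)$.
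\end{proof}

\begin{lemma}\label{cluster}
Let $n\ge2$ and $c\in C^2$. Let $F$ be a compact set on which $\rank A=n-1$ and $E=0$, and suppose $E(x,\tilde y)>0$ for all distinct $(x,y),(\tilde x,\tilde y)\in F$. If $F_0\neq\emptyset$ is compact and nowhere dense in $F$, then $F_0\subseteq\sing\gamma$ for some optimal plan $\gamma$.
\end{lemma}

\begin{proof}
Choose distinct points $z_j\in F\setminus F_0$ whose set of limit points is $F_0$. The singletons in $F_0\cup\{z_j\}_j$ satisfy \eqref{gap}. Enlarge $z_1,z_2,\dots$ in turn to compact product neighbourhoods $N_j$ of diameter less than $1/j$, preserving \eqref{gap}. This is possible by continuity, since at step $j$ there are finitely many earlier neighbourhoods, and $F_0\cup\{z_i\}_{i>j}$ is compact and omits $z_j$.

Take affine coordinates at $z_j$ with $A(z_j)=\diag(0,I)$, uniformly bounded along with their inverses. Choose $j^{n+1}$ points $(a,b,q)\in[0,1]\times[0,1]\times[0,1]^{n-1}$ which are $\frac1{2j}$-separated and have distinct $q$. Let $S_j$ consist of the corresponding points $x=r_j(a,q)$, $y=r_j(b,q)$. For a cycle of distinct points of $S_j$,
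\[
\delta=\tfrac12r_j^2\sum|q_i-q_{i+1}|^2+o(r_j^2)\qquad\text{as }r_j\to0.
\]
So $S_j$ is a cyclically monotone subset of $N_j$ for small $r_j$.

By Lemma \ref{glue}, the compact set $F_0\cup\bigcup S_j$ is the support of an optimal plan. Every neighbourhood of a point of $F_0$ contains infinitely many $S_j$. But a fixed $n$-dimensional Lipschitz graph contains at most $Cj^n$ points of $S_j$, by their separation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Smooth costs with a fold are dense. Indeed, every smooth cost has a degenerate point, which we take as the origin. A small bilinear perturbation makes the rank there $n-1$, and we choose coordinates with $A(0)=\diag(0,I)$. By \eqref{dsigma}, adding a small multiple of $x_1^2y_1+x_1y_1^2$ produces a fold. Having a fold is also an open condition in $C^3$, since $\sigma$ changes sign there. It thus suffices to construct $\gamma$ for every $C^3$ cost with a fold when $k\ge3$, and for every cost $C^2$-close to a smooth cost with a fold when $k=2$.

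\medskip\noindent\emph{The case $k\ge3$.} Let the origin be a fold of $c\in C^3$, with $A(0)=\diag(0,I)$. Let $u_0(x')$ be a quadratic polynomial such that $c-u_0$ has gradient $0$ and Hessian $I$ in $x'$ at the origin.

The $C^2$ map $\Phi(x,y)=(x,D_xc(x,y))$ has $\ker d\Phi=K^-$, so it locally embeds the $C^1$ hypersurface $\Sigma$ in the cotangent bundle. The tangent plane of $\Phi(\Sigma)$ is the range of $d\Phi$, which is a $C^1$ function of the point. Hence $\Phi(\Sigma)=\{H(x,p)=0\}$ with $H\in C^2$ and $dH\ne0$.

The symplectic form pulls back under $\Phi$ to $\sum A_{ij}dx_i\wedge dy_j$, whose kernel is $K$. So the Hamiltonian field of $H$ corresponds to $K\cap T\Sigma$. At the origin this line is spanned by a vector $(ae_1,be_1)$ with $ab\ne0$, and in particular $H_{p_1}\ne0$. The method of characteristics for non-characteristic $C^2$ data \cite[Chapter VI]{hartman} now gives a local $C^2$ solution of
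\[
H(x,Du)=0,\qquad u(0,x')=u_0(x'),\qquad Du(0)=D_xc(0,0).
\]
The graph of $Du$ is invariant under the Hamiltonian flow.

Let $z(t,w)\in\Sigma$ correspond to the point reached at time $t$ from the point of this graph over $(0,w)$. The map $z$ is $C^1$, and $\partial_tz\in K$. Differentiating $D_{x'}c(z(0,w))=Du_0(w)$ shows that $\partial_wy'=\partial_wx'=I$ at the origin. Thus $x(t,w)$ and $y(t,w)$ are both local $C^1$ diffeomorphisms. Define $v$ so that $E=c-u-v$ vanishes at the points $z(t,w)$. Note that $D_xE$ vanishes there too.

Join two such points $\tilde z=z(0)$ and $z=z(1)$ by a path $z(r)$ which is linear in $(t,w)$, and let $R=|\Delta t|+|\Delta w|$. Then
\[
E(x,\tilde y)=\int_0^1\!\!\int_0^r\dot x(r)^TA(x(r),y(r'))\,\dot y(r')\,dr'dr.
\]
Since $\partial_tz\in K$ and $A$ is Lipschitz, each term containing $\partial_tx$ or $\partial_ty$ is $O(R^3)$. The remaining term is a quadratic form in $\Delta w$ whose matrix is close to $I$. Near the origin we get
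\begin{equation}\label{lower}
E(x,\tilde y)\ge\tfrac14|\Delta w|^2-C|\Delta t|^3.
\end{equation}

We now take $t$ to be a self-affine function of $w$, of a classical kind \cite{kono}. Let $9a_0,\dots,9a_{27}$ run in unit steps from $0$ up to $9$, down to $0$, and up to $9$. Consider the equations
\[
f\Big(\frac{i+r}{27}\Big)=a_i+(a_{i+1}-a_i)f(r),\qquad0\le r\le1,\quad0\le i<27.
\]
By the contraction principle they have a solution among the continuous maps of $[0,1]$ which fix the endpoints and preserve Lebesgue measure. On each $27$-adic interval of length $27^{-j}$, $f$ is an affine copy of itself of height $9^{-j}$. Hence $f$ is H\"older with exponent $\frac23$. Also, the lift of Lebesgue measure to its graph gives mass at most $C\,27^{-j}3^{-j}=C(27^{-j})^{4/3}$ to balls of radius $27^{-j}$.

For small $\theta>0$, \eqref{lower} shows that
\[
F=\{z(\theta f(w_1),w):w\in[0,\theta]^{n-1}\}
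\]
satisfies the hypothesis of Lemma \ref{cluster}. Let $F_0$ be the part of $F$ over a compact nowhere dense set of positive measure. The lift of Lebesgue measure to $F_0$ gives mass at most $Cr^{n-2+4/3}$ to balls of radius $r$. Therefore $\dim_HF_0\ge n-\frac23$.

\medskip\noindent\emph{The case $k=2$.} Start with a smooth cost having a fold at the origin, normalized as above, and fix $u=u_0$. On $\{x_1=0\}$, the equation $D_{x'}(c-u)=0$ defines points $z(t,w)$, parametrized by $t=y_1$ and $w=x'$. At the origin $\partial_tz$ spans $K^-$. So there are a small $\theta>0$ and a cube $W$ such that $\sigma(z(\theta,w))$ and $\sigma(z(-\theta,w))$ have opposite signs for $w\in W$. We may assume that all this takes place inside a closed box on which $D^2_{x'x'}(c-u)>0$ and $\rank A\ge n-1$.

By the implicit function theorem, these properties persist for all $C^2$-nearby costs. For such a cost, let $v(y)$ be the minimum of $c((0,x'),y)-u(x')$ over $x'$ in the box. Then $E=0$ at the points $z(t,w)$. By strict convexity, $E(x,\tilde y)>0$ for two of them with $w\neq\tilde w$.

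Let $t(w)$ be the least $t\in[-\theta,\theta]$ with $z(t,w)\in\Sigma$. This function is lower semicontinuous, so by Lusin's theorem it is continuous on a compact set $W_1$ of positive measure. Choose a compact set $W_0$ of positive measure which is nowhere dense in $W_1$. Lemma \ref{cluster} applies to the images $F$ and $F_0$ of $W_1$ and $W_0$ under $w\mapsto z(t(w),w)$. Since $F_0$ projects onto $W_0$, its dimension is at least $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take countably many boxes $Q$ in product charts whose interiors cover $M^+\times M^-$. Fix one of them, one of the functions $G=\cos(x_i\pm y_j)$, and an integer $l$. Consider the costs for which there are $N\ge l$ and a smooth $c_0$ with
\[
\|c_0\|_{C^2(Q)}<N^{1/4},\qquad\sup_Q|c-c_0-N^{-3/2}G(N\,\cdot)|<N^{-2}.
\]
They form an open set. It is dense because $N^{-3/2}G(N\,\cdot)\to0$ in $C^1$. Let $c$ belong to all these sets, and let $\gamma$ be an optimal plan with absolutely continuous marginals.

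Let $L$ be an $n$-dimensional $C^1$ submanifold, and let $z$ be a density point of $L\cap\spt\gamma$ in $L$. For each $a\in T_zL$ there are points $z+a_N/N\in\spt\gamma$ with $a_N\to a$. Multiply the monotonicity inequality for two such points by $N^{3/2}$, and let $N\to\infty$ through the values above. The contributions of $c_0$ and of the error tend to zero. Along a subsequence the phase of $G$ at $Nz$ converges. Thus, for every choice of $i$, $j$ and sign, $T_zL$ is monotone for a cost $\cos(\theta+x_i\pm y_j)$.

If $T_zL$ lies in neither factor, it contains a vector $(\xi,\eta)$ with $\xi_i\eta_j\ne0$ for some $i,j$. Choose the sign so that $\xi_i\pm\eta_j\ne0$. Monotonicity of the line spanned by this vector and \eqref{cross} force
\[
\pm\xi_i\eta_j\cos\big(\theta+t(\xi_i\pm\eta_j)\big)\ge0\qquad\text{for all }t\in\R,
\]
which is impossible.

So $\HH^n$-almost every point of $L\cap\spt\gamma$ is critical for one of the projections $L\to M^\pm$. The critical values are Lebesgue negligible, as are the projections of $\HH^n$-null sets. Hence $\gamma(L)=0$. Every rectifiable set is covered by countably many such $L$ and an $\HH^n$-null set \cite[3.2.29]{federer}, and the result follows.
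\end{proof}

Our last example shows that the measure bound of Theorem \ref{fold} can fail stably at degenerate points which are not folds.

\begin{proposition}\label{infinite}
If $n=2$, there is a non-empty open set of smooth costs each of which has an optimal plan with $\HH^2(\spt\gamma)=\infty$.
\end{proposition}

\begin{proof}
In a chart containing $[-2,2]^4$, put $b=x_2-y_2$ and
\[
c_*=\tfrac12b^2+\tfrac12(x_1^2-y_1^2)^2,\qquad c_a=c_*+abx_1y_1.
\]
We choose small positive constants $r$, $\epsilon$ and $a$, in that order, and then take $c$ close to $c_a$ in $C^\infty$.

The fields $X=A_{22}\partial_{x_1}-A_{12}\partial_{x_2}$ and $Y=A_{22}\partial_{y_1}-A_{21}\partial_{y_2}$ span $K^\pm$ on $\Sigma$. For $c_a$ we compute
\[
\sigma=(4+a^2)x_1y_1-ab,\qquad X\sigma=(4+2a^2)y_1,\qquad Y\sigma=(4+2a^2)x_1.
\]
These three functions cut out the line $\Lambda=\{x_1=y_1=b=0\}$ transversally, so for $c$ they cut out a nearby curve. After changes of coordinates in each factor, close to the identity, this curve is $\Lambda$, and $K^\pm$ are spanned by $\partial_{x_1}$ and $\partial_{y_1}$ along it. By \eqref{dsigma},
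\[
c_{x_1y_1}=c_{x_1y_2}=c_{x_2y_1}=c_{x_1x_1y_1}=c_{x_1y_1y_1}=0\quad\text{on }\Lambda.
\]

Choose $u=\sum_{j=0}^3u_j(x_2)x_1^j$ and $v=\sum_{j=0}^3v_j(y_2)y_1^j$ so that $E$, $dE$, and $\partial_{x_1}^jE$, $\partial_{y_1}^jE$ for $j\le3$ all vanish on $\Lambda$. Differentiating along $\Lambda$ gives $E_{x_1x_2}=E_{y_1y_2}=0$ there as well. For $c_a$ we can take $u=v=0$, so we may assume $\|E-c_*\|_{C^4}\le\epsilon$ on $[-1,1]^4$.

Give $x_1,y_1$ weight one and $x_2,y_2$ weight two. At points of $\Lambda$ the Taylor series of $E-c_*$ has no terms of weight less than four. By Taylor's theorem,
\begin{equation}\label{quartic}
|E-c_*|\le C\epsilon(x_1^4+y_1^4+b^2).
\end{equation}
For the same reason, the rescaled costs
\[
E_{\rho,w}(x,y)=\rho^{-4}E(\rho x_1,w+\rho^2x_2,\rho y_1,w+\rho^2y_2)
\]
are within $C\epsilon$ of $c_*$ in $C^2([-2,2]^4)$ for $0<\rho\le\frac14$ and $0\le w\le\frac12$.

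For $\rho=2^{-j}\le\frac14$ and $w\in\rho^2\mathbf Z\cap[0,\frac12]$, let $U^+_{\rho,w}=U^-_{\rho,w}$ be the rectangle centred at $(\rho,w)$ with half-sides $r\rho$ and $r\rho^2$. By \eqref{quartic}, $E\le C(r^2+\epsilon)\rho^4$ on $U^+_{\rho,w}\times U^-_{\rho,w}$. On the product of $U^+_{\rho,w}$ with any other rectangle we have $c_*\ge(x_1^4+y_1^4+b^2)/C$, and so $E\ge\rho^4/C$. Thus \eqref{gap} holds.

After rescaling, each rectangle is the square of half-side $r$ about $(1,0)$. On this square
\[
x\longmapsto E_{\rho,w}(x,y)+(x_1-1)x_2
\]
is uniformly convex, with Hessian close to $\left(\begin{smallmatrix}4&1\\1&1\end{smallmatrix}\right)$. For $y$ within $r/10$ of $(1,0)$ it has an interior minimizer $x(y)$, whose derivative is close to $\frac13\left(\begin{smallmatrix}4&-1\\-4&4\end{smallmatrix}\right)$. Summing the minimizing inequalities around a cycle shows that the graph of $x(y)$ is cyclically monotone. Since $\partial x_1/\partial y_2$ is close to $-\frac13$, the projection of this graph to the $(x_1,y_1)$ plane has area at least $r^2/C$.

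In the original variables, each of these disjoint graphs has measure at least $r^2\rho^2/C$. There are at least $\rho^{-2}/2$ of them at each of infinitely many scales $\rho$, so their union has infinite measure. By Lemma \ref{glue}, its closure is the support of an optimal plan.
\end{proof}

\begin{remark}
The plans in Theorem \ref{main}(ii) are specified only through their supports, and we claim no regularity for their marginals. Nor do we claim that $k\ge n+2$ is the least smoothness under which the null set in Theorem \ref{main}(i) can be dispensed with.
\end{remark}

\end{document}
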